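\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H^{\gamma/2}}
\newcommand{\Hz}{\mathcal H_0^{\gamma/2}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Large deviations for a superdiffusive GL dynamics]{A short proof of the dynamical large deviations principle for a superdiffusive Ginzburg-Landau dynamics}
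\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dynamical large deviations principle of Bernardin, Gon\c{c}alves and Mangi for the boundary-driven Ginzburg-Landau dynamics with long-range interactions. We test the field against discrete approximations of the Dirichlet eigenfunctions of the regional fractional Laplacian, and this reduces the problem to Schilder's theorem. The original statement omits the cost of the initial profile, and its upper bound is false as written. We prove the principle with that cost included and determine when it can be dropped. The static principle and the formula for the quasi-potential follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Large deviations from a hydrodynamic limit go back to Kipnis, Olla and Varadhan \cite{KOV89}, for the exclusion process, and to Donsker and Varadhan \cite{DV89}, for the Ginzburg-Landau (GL) dynamics of \cite{GPV88}. Their scheme has become the standard one. Exponential martingales and superexponential estimates give the upper bound. The hydrodynamic limit of a perturbed dynamics gives the lower bound around regular paths, and a density argument extends it to all paths.

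\subsection*{Macroscopic Fluctuation Theory and Large Deviations}
For systems in contact with reservoirs, a large deviations principle (LDP) of this kind is the starting point of Macroscopic Fluctuation Theory \cite{MFT}. Bernardin and Chetrite \cite{BC25} developed the theory for GL dynamics with long-range interactions, whose hydrodynamic equation is fractional. Bernardin, Gon\c{c}alves and Mangi \cite{BGM} then treated the quadratic potential by the standard scheme. Their main result, \cite[Theorem 2.12]{BGM}, is a dynamical LDP for the empirical measure. Two features of the model require extra work there. Compactly supported test functions do not detect the boundary values, which are recovered by a multiscale replacement argument. The field is unbounded, and its mass is controlled by a maximal inequality that rests on a sector condition.

\subsection*{Our contribution}
We prove the dynamical LDP directly, and obtain both bounds at once. The dynamics is an Ornstein-Uhlenbeck process governed by a symmetric matrix $A_n$. Let $(\lambda_k,e_k)$ be the Dirichlet eigenpairs of the limiting operator. The proof has three steps.
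\begin{enumerate}[1.]
\item The vectors $\lambda_kA_n^{-1}e_k$ converge uniformly to $e_k$. This is a deterministic fact, and its proof is the only place where the reservoirs are examined.
\item Testing the field against these vectors shows that, up to a negligible error, its modes solve $dX_k=-\lambda_kX_k\,dt+\sqrt{2\lambda_k/n}\,d\mathsf B_k$. Schilder's theorem gives their LDP. Expanding the square in the rate function shows that paths of finite cost have finite energy and the correct boundary values.
\item It\^o's formula bounds the $\ell^2$ norm of the field. Under such a bound the modes determine the topology, so the LDP passes to the empirical measure.
\end{enumerate}
We need no replacement lemma, probabilistic energy estimate, modulus of continuity, sector condition, perturbed dynamics, minimax argument or density theorem. No result of \cite{BGM} is used. The method does depend on the potential being quadratic.

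The statement of \cite[Theorem 2.12]{BGM} needs one correction. Its rate function forbids any deviation at time zero, whereas its hypotheses allow initial laws under which such deviations have finite cost. The upper bound is therefore false as written (Remark \ref{rem:false}). Theorem \ref{thm:main} is the principle with the initial cost included, for the same dynamical rate function and the same topology. Corollary \ref{cor:main} deduces the lower bound of \cite{BGM} under exactly the hypotheses stated there. Under the standing assumption of that paper, it also gives the upper bound in every case in which that bound is true.

\subsection*{Related works}
Correcting test functions by the resolvent of the discrete operator is an idea from hydrodynamics in random media, which we take from Gon\c{c}alves and Jara \cite{GJ08} and Jara \cite{J09}. Convergence of discrete semigroups and harmonic profiles is applied to boundary-driven systems in \cite{DPS}. Deriving large deviations for linear stochastic equations from Gaussian theory is classical \cite[Chapter 12]{DPZ}. Lemma \ref{lem:morrey} is the usual dyadic proof of Morrey's inequality, and is a deterministic counterpart of the multiscale arguments in \cite{BCGS,BGM}. Lemma \ref{lem:transfer} is a variant of the inverse contraction principle \cite[Theorem 4.2.4]{DZ}. The eigenfunctions $e_k$ also appear in \cite{BGM}, where they serve to build one path in the study of the quasi-potential. For nearest-neighbor GL dynamics, other routes to the LDP on the torus are given in \cite{Fa,BBP}, and the stationary state with reservoirs is computed in \cite{DOP}. Large deviations for fractional diffusions that arise from L\'evy particles are studied in \cite{BH}.

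\subsection*{Outline of the article}
Section \ref{sec:results} contains the model and the statements. Section \ref{sec:stationary} treats the discrete stationary problem. The dynamical LDP is proved in Section \ref{sec:dyn}. Section \ref{sec:mft} derives the static LDP and the quasi-potential.

\section*{Notations}

\subsection*{Function Spaces}
Fix $T>0$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|_2$ for the inner product and norm of $L^2=L^2([0,1])$. The subscript $c$ indicates compact support in $(0,1)$. The space $C_c^{1,2}$ consists of the functions $H$ on $[0,T]\times[0,1]$ that are supported in $[0,T]$ times a compact subset of $(0,1)$ and have $H,\partial_tH,\partial_uH,\partial_u^2H$ continuous.

For $n\ge3$ put $N=n-1$, $\Lambda_n=\{1,\dots,N\}$ and $\Omega_n=\RR^{\Lambda_n}$. On $\Omega_n$ we use
\[
\la v,w\ra_n=\frac1N\sum_{x\in\Lambda_n}v(x)w(x),\qquad \|v\|_n^2=\la v,v\ra_n .
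\]
The indicator of the site $x$ is $\one_x$. A continuous function $G$ on $[0,1]$ is also regarded as the vector $x\mapsto G(x/n)$. Constants denoted by $C$ do not depend on $n$.

\subsection*{Measures}
Let $\M$ be the space of finite signed measures on $[0,1]$, and write $\la\varrho,G\ra=\int G\,d\varrho$. A function $\rho\in L^2$ is identified with the measure $\rho(u)du$. The weak topology is the one generated by $\la\cdot,G\ra$, $G\in C([0,1])$. In this topology the set $\M_a$ of measures of total variation at most $a$ is compact and metrizable. We give $C([0,T],\M_a)$ the topology of uniform convergence. As in \cite{BGM}, the space $C([0,T],\M)=\bigcup_aC([0,T],\M_a)$ has the direct limit topology: a set is open when its trace on each $C([0,T],\M_a)$ is open. Unless the weak topology is specified, $\M=\bigcup_a\M_a$ also has the direct limit topology.

\subsection*{Large Deviations}
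Every LDP has speed $n$, and a rate function is \emph{good} if its level sets are compact. We use five textbook facts from \cite{DZ}.
\begin{enumerate}[(L1)]
\item \emph{Schilder's theorem} (Theorem 5.2.3). If $\mathsf B$ is a standard Brownian motion in $\RR^K$, then $n^{-1/2}\mathsf B$ satisfies the LDP in $C([0,T],\RR^K)$. The rate function is good. It equals $\frac12\int_0^T|\dot w|^2dt$ if $w$ is absolutely continuous with $w(0)=0$, and $+\infty$ otherwise.
\item \emph{Contraction} (Theorem 4.2.1). A continuous map $f$ between Hausdorff spaces sends an LDP with good rate $S$ to an LDP with good rate $y\mapsto\inf_{f^{-1}(y)}S$.
\item \emph{Exponential equivalence} (Theorem 4.2.13). In a metric space, an LDP with good rate passes from $U_n$ to $V_n$ if $\frac1n\log\PP(d(U_n,V_n)>\delta)\to-\infty$ for all $\delta>0$.
\item \emph{Dawson-G\"artner theorem} (Theorem 4.6.1). In a countable product of Polish spaces, suppose that for each $K$ the first $K$ coordinates satisfy the LDP with good rate $S^K$. Then the LDP holds in the product, with good rate $\sup_KS^K$.
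\item \emph{Independence} (Exercises 4.1.10 and 4.2.7; see also \cite{LS87}). If two independent sequences in Polish spaces satisfy LDPs with good rates, then the pair satisfies the LDP with the sum of the rates, which is good.
\end{enumerate}

\section{Ginzburg-Landau dynamics and main results}\label{sec:results}

\subsection{The microscopic model}
Fix $\gamma\in(1,2)$ and reservoir densities $\Phi_\ell,\Phi_r\in\RR$. Let $p(0)=0$ and $p(y)=c_\gamma|y|^{-1-\gamma}$ for $y\ne0$. The value of the normalizing constant $c_\gamma>0$ plays no role. With $D_{x,y}=\partial_{\varphi(y)}-\partial_{\varphi(x)}$, the dynamics of \cite{BGM} is the diffusion $(\varphi_t)$ on $\Omega_n$ generated by
\begin{align*}
\mathcal L_n={}&\frac{n^\gamma}2\sum_{x,y\in\Lambda_n}p(y-x)\big\{D_{x,y}^2+(\varphi(x)-\varphi(y))D_{x,y}\big\}\\
&+n^\gamma\big\{\partial^2_{\varphi(1)}+(\Phi_\ell-\varphi(1))\partial_{\varphi(1)}+\partial^2_{\varphi(N)}+(\Phi_r-\varphi(N))\partial_{\varphi(N)}\big\}.
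\end{align*}
Define a bilinear form $\E_n$ and a symmetric matrix $A_n$ by
\begin{equation}\label{eq:A}
\begin{split}
\E_n(v,w)&=\frac{n^\gamma}{2N}\sum_{x,y\in\Lambda_n}p(y-x)\big(v(y)-v(x)\big)\big(w(y)-w(x)\big),\\
\la A_nv,w\ra_n&=\E_n(v,w)+\frac{n^\gamma}{N}\big\{v(1)w(1)+v(N)w(N)\big\},
\end{split}
\end{equation}
and write $\E_n(v)=\E_n(v,v)$. The matrix $A_n$ is positive definite, and $\operatorname{tr}A_n\le Cn^{1+\gamma}$. Put
\[
\Phi^n_{ss}=n^\gamma A_n^{-1}(\Phi_\ell\one_1+\Phi_r\one_N).
\]
The second-order part of $\mathcal L_n$ is $\sum_{x,y}A_n(x,y)\partial_{\varphi(x)}\partial_{\varphi(y)}$, and its drift is $-A_n(\varphi-\Phi_{ss}^n)$. We can therefore realize the process as the solution of
\begin{equation}\label{eq:sde}
d\varphi_t=-A_n(\varphi_t-\Phi^n_{ss})\,dt+\sqrt{2A_n}\,d\mathsf B_t ,
\end{equation}
where $\mathsf B$ is a standard Brownian motion in $\Omega_n$, independent of $\varphi_0$. Explicitly,
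\begin{equation}\label{eq:mild}
\varphi_t=\Phi_{ss}^n+e^{-tA_n}(\varphi_0-\Phi^n_{ss})+\xi_t,\qquad \xi_t=\int_0^te^{-(t-s)A_n}\sqrt{2A_n}\,d\mathsf B_s .
\end{equation}
The vector $\xi_t$ is centered Gaussian with covariance $\mathrm{Id}-e^{-2tA_n}$. Hence the unique stationary state $\mu_{ss}^n$ is Gaussian with mean $\Phi^n_{ss}$ and covariance $\mathrm{Id}$.\footnote{Since $A_n$ is symmetric, $\mu^n_{ss}$ is in fact reversible. The antisymmetric part of the generator computed in \cite[Appendix A]{BGM} vanishes by the equation for $\Phi^n_{ss}$.} We will use several times that a centered Gaussian vector $\xi\in\Omega_n$ with covariance at most $\mathrm{Id}$ satisfies
\begin{equation}\label{eq:gauss}
\EE\exp\big(N\|\xi\|_n^2/4\big)\le2^{N/2}.
\end{equation}

The empirical measure is $\pi^n(\varphi)=\frac1N\sum_x\varphi(x)\delta_{x/n}$, and $\pi^n_t=\pi^n(\varphi_t)$. We write $\mu_n$ for the law of $\varphi_0$ and $\PP_{\mu_n}$ for the law of the process.

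\subsection{Fractional Operators}
The regional fractional Laplacian and its form are
\begin{align*}
\mathbb L^\gamma G(u)&=\lim_{\varepsilon\to0}\int_0^1\one_{|u'-u|\ge\varepsilon}\,p(u'-u)\big(G(u')-G(u)\big)\,du',\\
\la F,G\ra_{\gamma/2}&=\frac12\iint_{[0,1]^2}p(u'-u)\big(F(u')-F(u)\big)\big(G(u')-G(u)\big)\,du\,du' .
\end{align*}
Put $\|F\|^2_{\gamma/2}=\la F,F\ra_{\gamma/2}$. Let $\Hs$ be the space of $F\in L^2$ with $\|F\|_{\gamma/2}<\infty$, normed by $(\|F\|_2^2+\|F\|^2_{\gamma/2})^{1/2}$, and let $\Hz$ be the closure of $C_c^\infty$ in it. For $G\in C_c^2$ the truncated integrals that define $\mathbb L^\gamma G$ converge boundedly. Symmetrizing them gives
\begin{equation}\label{eq:ibp}
\la F,\mathbb L^\gamma G\ra=-\la F,G\ra_{\gamma/2},\qquad F\in\Hs,\ G\in C^2_c .
\end{equation}
Since $1/2<\gamma/2<1$, two standard facts are available.
\begin{enumerate}[(S1)]
\item $\Hs$ embeds continuously in the H\"older space $C^{(\gamma-1)/2}([0,1])$ \cite[Theorem 8.2]{DNPV}.
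\item $\Hz=\{F\in\Hs:F(0)=F(1)=0\}$ \cite[Chapter 1, Theorem 11.5]{LM}.
\end{enumerate}
By (S1), the dense embedding $\Hz\subset L^2$ is compact. The spectral theorem gives an orthonormal basis $(e_k)_{k\ge1}$ of $L^2$, contained in $\Hz$, and numbers $\lambda_1\le\lambda_2\le\cdots$ such that
\begin{equation}\label{eq:eigen}
\la e_k,G\ra_{\gamma/2}=\lambda_k\la e_k,G\ra,\qquad G\in\Hz .
\end{equation}
Here $\lambda_1>0$, because $\Hz$ contains no nonzero constant. So $\|\cdot\|_{\gamma/2}$ is an equivalent norm on $\Hz$, for which $(e_k/\sqrt{\lambda_k})$ is an orthonormal basis. By (S1), the span of the $e_k$ is uniformly dense in the continuous functions that vanish at $0$ and $1$.

The stationary profile $\Phi_{ss}$ is the element of $\Hs$ such that $\Phi_{ss}(0)=\Phi_\ell$, $\Phi_{ss}(1)=\Phi_r$ and $\la\Phi_{ss},G\ra_{\gamma/2}=0$ for all $G\in C_c^\infty$, and hence for all $G\in\Hz$. Its existence and uniqueness are part of Proposition \ref{prop:elliptic}.

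\subsection{Dynamical Large Deviations}
Let $\C^{ac}$ be the set of paths $\pi\in C([0,T],\M)$ for which there is $\Phi\in L^2([0,T],\Hs)$ with $\pi_t=\Phi_t$, $\Phi_t(0)=\Phi_\ell$ and $\Phi_t(1)=\Phi_r$ for almost every $t$. For $g\in L^2$ and $H\in C_c^{1,2}$ let
\[
J_H(\pi|g)=\la\pi_T,H_T\ra-\la g,H_0\ra-\int_0^T\la\pi_t,(\partial_t+\mathbb L^\gamma)H_t\ra\,dt-\int_0^T\|H_t\|^2_{\gamma/2}\,dt .
\]
The rate function of \cite{BGM} is
\[
I_{[0,T]}(\pi|g)=\begin{cases}\sup_{H\in C_c^{1,2}}J_H(\pi|g)&\text{if }\pi\in\C^{ac},\\+\infty&\text{otherwise.}\end{cases}
\]
We set $I_{[0,T]}(\pi|\pi_0)=+\infty$ if $\pi_0\notin L^2$. Our basic assumption on the initial laws is
\begin{equation}\label{eq:B}
\lim_{a\to\infty}\limsup_{n\to\infty}\frac1n\log\mu_n\big(\|\varphi\|_n>a\big)=-\infty.\tag{B}
\end{equation}

\begin{theorem}[Dynamical Large Deviations Principle]\label{thm:main}
Assume \eqref{eq:B}. Assume also that $(\pi_0^n)$ satisfies the LDP in the weak topology of $\M$, with a good rate function $I_0$ that is infinite outside $L^2$. Then $(\pi^n)$ satisfies the LDP in $C([0,T],\M)$ with the good rate function
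\[
\pi\longmapsto I_0(\pi_0)+I_{[0,T]}(\pi|\pi_0).
\]
\end{theorem}

We now turn to the formulation of \cite{BGM}. The sequence $(\mu_n)$ is \emph{associated to} $g\in L^2$ if $\la\pi_0^n,G\ra\to\la g,G\ra$ in probability for every $G\in C([0,1])$. Let $\nu_n$ be the standard Gaussian measure on $\Omega_n$. The standing assumption of \cite{BGM} is
\begin{equation}\label{eq:R}
\int\Big(\frac{d\mu_n}{d\nu_n}\Big)^rd\nu_n\le e^{Cn}\quad\text{for some }r>1.\tag{R}
\end{equation}
It implies \eqref{eq:B}, because H\"older's inequality and \eqref{eq:gauss} give $\mu_n(\|\varphi\|_n>a)\le e^{Cn/r}(2^{N/2}e^{-a^2N/4})^{1-1/r}$. By Jensen's inequality it also implies the relative entropy bound
\begin{equation}\label{eq:E}
H(\mu_n|\nu_n)\le Cn.\tag{E}
\end{equation}
Theorem 2.12 of \cite{BGM} asserts that, if $(\mu_n)$ is associated to $g$ and satisfies \eqref{eq:E}, then
\begin{align}
\liminf_{n\to\infty}\frac1n\log\PP_{\mu_n}(\pi^n\in\mathcal O)&\ge-\inf_{\pi\in\mathcal O}I_{[0,T]}(\pi|g)\quad\text{for all open }\mathcal O,\label{eq:lower}\\
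\limsup_{n\to\infty}\frac1n\log\PP_{\mu_n}(\pi^n\in\mathcal F)&\le-\inf_{\pi\in\mathcal F}I_{[0,T]}(\pi|g)\quad\text{for all closed }\mathcal F.\label{eq:upper}
\end{align}

\begin{corollary}\label{cor:main}
Let $(\mu_n)$ be associated to $g\in L^2$.
\begin{enumerate}[i)]
\item If \eqref{eq:E} holds, then so does \eqref{eq:lower}.
\item Assume \eqref{eq:B}, or in particular \eqref{eq:R}. Then \eqref{eq:upper} holds if and only if
\begin{equation}\label{eq:C}
\lim_{n\to\infty}\frac1n\log\mu_n\big(|\la\pi^n-g,G\ra|\ge\delta\big)=-\infty\quad\text{for all }G\in C([0,1]),\ \delta>0.\tag{C}
\end{equation}
In that case $(\pi^n)$ satisfies the LDP with the good rate function $I_{[0,T]}(\cdot|g)$.
\item Under \eqref{eq:B} alone, \eqref{eq:upper} holds with $I_{[0,T]}(\pi|\pi_0)$ in place of $I_{[0,T]}(\pi|g)$.
\end{enumerate}
\end{corollary}

Item ii) applies, for example, to deterministic initial configurations that are bounded in $\|\cdot\|_n$ and whose empirical measures converge to $g$. Item iii) is the bound at which the argument of \cite[Section 5.3]{BGM} ends.

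\begin{remark}\label{rem:false}
Condition \eqref{eq:C} does not follow from the hypotheses of \cite{BGM}. Take $\mu_n=\nu_n$ and $g=0$, so that \eqref{eq:R} and \eqref{eq:E} hold. The set $\mathcal F=\{\pi:\la\pi_0,1\ra\ge1\}$ is closed. Since $\la\pi^n_0,1\ra$ is centered Gaussian with variance $1/N$, the left-hand side of \eqref{eq:upper} is $-1/2$. The right-hand side is $-\infty$, because $I_{[0,T]}(\pi|g)<\infty$ forces $\pi_0=g$ (Proposition \ref{prop:rate}, or \cite[Lemma 5.1]{BGM}). Remark \ref{rem:entropy} shows that \eqref{eq:E} cannot replace \eqref{eq:B} in item ii).
\end{remark}

\subsection{Static Large Deviations}
For $g\in L^2$ let $W_g(\varrho)=\frac12\|\varrho-g\|_2^2$ if $\varrho\in L^2$, and $W_g(\varrho)=+\infty$ otherwise.

\begin{theorem}[Static Large Deviations Principle]\label{thm:static}
Let $\mu_n$ be Gaussian with mean $m_n$ and covariance $\mathrm{Id}$. Suppose that $\sup_n\|m_n\|_n<\infty$ and that $\pi^n(m_n)\to g\in L^2$ weakly. Then \eqref{eq:B} holds, and under $\mu_n$ the sequence $(\pi^n)$ satisfies the LDP in $\M$ with good rate function $W_g$. In particular, under $\mu^n_{ss}$ the rate function is $W=W_{\Phi_{ss}}$.
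\end{theorem}

Thus Theorem \ref{thm:main} applies to such local equilibrium states, with $I_0=W_g$.

\subsection{The Quasi-Potential}
For $\varrho\in\M$, let $V(\varrho)$ be the infimum of $I_{[0,T]}(\pi|\Phi_{ss})$ over all $T>0$ and all paths with $\pi_0=\Phi_{ss}$ and $\pi_T=\varrho$.

\begin{theorem}\label{thm:quasi}
$V=W$ on $\M$.
\end{theorem}

The statement for $\mu_{ss}^n$ in Theorem \ref{thm:static} is \cite[Theorem 2.13]{BGM}, and Theorem \ref{thm:quasi} is \cite[Theorem 2.14]{BGM}.

\section{The Stationary Problem}\label{sec:stationary}

This section is deterministic. Put $\theta=(\gamma-1)/2>0$.

\begin{lemma}\label{lem:morrey}
For all $v\in\Omega_n$ and $x,y\in\Lambda_n$, we have $|v(x)-v(y)|\le C\,(|x-y|/n)^{\theta}\,\E_n(v)^{1/2}$.
\end{lemma}

\begin{proof}
Let $J\subset\Lambda_n$ be an interval with $m\ge2$ points, and let $v_J$ be the average of $v$ over $J$. Let $J'\subset J$ be an interval with $\lfloor m/2\rfloor\ge m/3$ points. For distinct $x,y\in J$ we have $p(y-x)\ge c_\gamma m^{-1-\gamma}$. So by Jensen's inequality
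\[
|v_J-v_{J'}|^2\le\frac3{m^2}\sum_{x,y\in J}\big(v(y)-v(x)\big)^2\le\frac6{c_\gamma}\Big(\frac mn\Big)^{2\theta}\E_n(v).
\]
Any $x\in J$ is reached from $J$ by finitely many such halvings. Summing a geometric series gives $|v(x)-v_J|\le C(m/n)^\theta\E_n(v)^{1/2}$. Apply this to both endpoints of the interval from $x$ to $y$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $F\in C([0,1])$ and $\alpha,\beta\in\RR$. There is a unique $U\in\Hs$ such that
\begin{equation}\label{eq:elliptic}
U(0)=\alpha,\qquad U(1)=\beta,\qquad\la U,G\ra_{\gamma/2}=\la F,G\ra\quad\text{for all }G\in C_c^\infty .
\end{equation}
The solution $v_n$ of $A_nv_n=F+n^\gamma(\alpha\one_1+\beta\one_N)$ satisfies $\max_x|v_n(x)-U(x/n)|\to0$.
\end{proposition}

\begin{proof}
The difference of two solutions of \eqref{eq:elliptic} lies in $\Hz$ by (S2), and is orthogonal to $C_c^\infty$. So it vanishes, which proves uniqueness.

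We record one estimate. If $|w(x)-w(y)|\le L|x-y|/n$ for all $x,y$, then the pairs with $|x-y|\le\varepsilon n$ contribute to $\E_n(w)$ at most
\begin{equation}\label{eq:diag}
c_\gamma L^2n^{\gamma-2}\sum_{1\le j\le\varepsilon n}j^{1-\gamma}\le\frac{c_\gamma}{2-\gamma}L^2\varepsilon^{2-\gamma}.
\end{equation}

Let $\ell_n\in\Omega_n$ be affine with $\ell_n(1)=\alpha$ and $\ell_n(N)=\beta$. Taking $\varepsilon=1$ in \eqref{eq:diag} gives $\E_n(\ell_n)\le C$. Put $w_n=v_n-\ell_n$ and $Q_n=\la A_nw_n,w_n\ra_n$. By \eqref{eq:A} and Lemma \ref{lem:morrey},
\[
\E_n(w_n)\le Q_n,\qquad|w_n(1)|+|w_n(N)|\le2n^{-\theta}Q_n^{1/2},\qquad\max_x|w_n(x)|\le CQ_n^{1/2}.
\]
The equation for $v_n$ gives $Q_n=\la F,w_n\ra_n-\E_n(\ell_n,w_n)\le CQ_n^{1/2}$, so $Q_n\le C$. Hence
\[
\E_n(v_n)\le C,\qquad v_n(1)\to\alpha,\qquad v_n(N)\to\beta .
\]

Place the value $v_n(x)$ at $x/n$, interpolate linearly, and extend by constants to $[0,1]$. By Lemma \ref{lem:morrey} these functions are bounded and equicontinuous. Let $U$ be their uniform limit along some subsequence. Then $U(0)=\alpha$ and $U(1)=\beta$. It suffices to show that $U$ belongs to $\Hs$ and solves \eqref{eq:elliptic}, since uniqueness then gives convergence of the whole sequence.

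For fixed $\varepsilon>0$, the part of $\E_n(v_n)$ with $|x-y|>\varepsilon n$ converges, as a Riemann sum, to the part of $\|U\|^2_{\gamma/2}$ with $|u-u'|>\varepsilon$. Letting $\varepsilon\to0$ gives $\|U\|_{\gamma/2}^2\le C$. Now let $G\in C_c^\infty$. For large $n$ the boundary terms vanish, so $\E_n(v_n,G)=\la F,G\ra_n$. The part of $\E_n(v_n,G)$ with $|x-y|>\varepsilon n$ again converges to the corresponding part of $\la U,G\ra_{\gamma/2}$. The rest is at most $C\varepsilon^{1-\gamma/2}$ in absolute value, by the Cauchy-Schwarz inequality and \eqref{eq:diag}. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\la U,G\ra_{\gamma/2}=\la F,G\ra$.
\end{proof}

We apply the proposition with $(F,\alpha,\beta)=(0,\Phi_\ell,\Phi_r)$ and, in view of \eqref{eq:eigen}, with $(F,\alpha,\beta)=(\lambda_ke_k,0,0)$. Writing $e_k^n=\lambda_kA_n^{-1}e_k$, we obtain for each $k$
\begin{equation}\label{eq:conv}
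\max_x|\Phi_{ss}^n(x)-\Phi_{ss}(x/n)|\to0,\qquad\max_x|e^n_k(x)-e_k(x/n)|\to0 .
\end{equation}

\section{Dynamical Large Deviations Principle}\label{sec:dyn}

\subsection{Spectral coordinates}
Define a weakly continuous map $\Gamma:\M\to\RR^\NN$ by
\[
\Gamma\varrho=\big(\la\varrho-\Phi_{ss},e_k\ra\big)_{k\ge1}.
\]
Applied at each time, it sends $C([0,T],\M)$ to the Polish space $\X=C([0,T],\RR)^\NN$. The map $\Gamma$ does not see atoms at $0$ and $1$, so we work on the sets
\[
\K_a=\Big\{\varrho\in\M_a:\ |\varrho|\big([0,\delta)\cup(1-\delta,1]\big)\le2a\sqrt\delta\ \text{ for all }\delta\in(0,1)\Big\},\qquad\C_a=C([0,T],\K_a).
\]
Let $\K_\infty=\bigcup_a\K_a$ and $\C_\infty=\bigcup_a\C_a$. These sets have three properties.
\begin{itemize}
\item By the Cauchy-Schwarz inequality, $\K_a$ contains $\pi^n(\varphi)$ if $\|\varphi\|_n\le a$, and contains $\rho$ if $\|\rho\|_2\le a$.
\item $\K_a$ is compact, because the total variation on a relatively open subset of $[0,1]$ is weakly lower semicontinuous.
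\item $\Gamma$ is injective on $\K_\infty$. Indeed, these measures do not charge $\{0,1\}$, and the span of the $e_k$ is uniformly dense in the continuous functions that vanish there.
\end{itemize}
So $\Gamma$ is a homeomorphism between the compact metric spaces $\K_a$ and $\Gamma(\K_a)$, uniformly continuous in both directions. It follows that $\Gamma$ maps $\C_a$ homeomorphically onto the closed subset $C([0,T],\Gamma(\K_a))$ of $\X$. The next lemma also holds for $T=0$, when the path space is $\M$.

\begin{lemma}\label{lem:transfer}
Let $\pi^n$ be random elements of $C([0,T],\M)$. Suppose that $(\Gamma\pi^n)$ satisfies the LDP in $\X$ with a good rate function $\Sigma$, and that
\[
r(a):=\limsup_{n\to\infty}\frac1n\log\PP(\pi^n\notin\C_a)\longrightarrow-\infty\quad\text{as }a\to\infty .
\]
Then $(\pi^n)$ satisfies the LDP with the good rate function $\mathcal I$ equal to $\Sigma\circ\Gamma$ on $\C_\infty$ and to $+\infty$ elsewhere.
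\end{lemma}

\begin{proof}
If $\mathcal F$ is closed, then $\Gamma(\mathcal F\cap\C_a)$ is closed in $\X$. Hence
\[
\limsup_{n\to\infty}\frac1n\log\PP(\pi^n\in\mathcal F)\le\max\Big\{-\inf_{\mathcal F}\mathcal I,\ r(a)\Big\},
\]
and we let $a\to\infty$.

Let $\mathcal O$ be open, and let $\pi\in\mathcal O$ have $\mathcal I(\pi)<\infty$. Choose $a$ with $\pi\in\C_a$ and $r(a)<-\mathcal I(\pi)$. There is an open set $\mathcal U\subset\X$ with $\Gamma^{-1}(\mathcal U)\cap\C_a=\mathcal O\cap\C_a$. Then $\Gamma\pi\in\mathcal U$ and
\[
\PP(\pi^n\in\mathcal O)\ge\PP(\Gamma\pi^n\in\mathcal U)-\PP(\pi^n\notin\C_a)\ge e^{-n\mathcal I(\pi)-o(n)} .
\]

Finally, the lower bound for the open complement of $\C_a$ shows that $\mathcal I\ge-r(a)$ there. So each level set $\{\mathcal I\le c\}$ lies in some $\C_a$. It is then homeomorphic to the compact set $\{\Sigma\le c\}\cap\Gamma(\C_a)$.
\end{proof}

\subsection{The Rate Function}
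For $z=(z_k)\in\X$ define
\[
S(z)=\sum_{k\ge1}S_k(z_k),\qquad S_k(z_k)=\frac1{4\lambda_k}\int_0^T(\dot z_k+\lambda_kz_k)^2\,dt,
\]
with $S_k(z_k)=+\infty$ if $z_k$ is not absolutely continuous.

\begin{proposition}\label{prop:rate}
\leavevmode
\begin{enumerate}[i)]
\item If $S(z)<\infty$ and $z(0)\in\ell^2$, then the path $\Phi^z_t=\Phi_{ss}+\sum_kz_k(t)e_k$ belongs to $C([0,T],L^2)$ and to $\C^{ac}$. In particular $\Phi^z\in\C_\infty$ and $\Gamma\Phi^z=z$.
\item Let $g\in L^2$. Then $I_{[0,T]}(\pi|g)=S(\Gamma\pi)$ if $\pi\in\C_\infty$ and $\pi_0=g$. For every other path, $I_{[0,T]}(\pi|g)=+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Integrating the inequality $2z_k\dot z_k+\lambda_kz_k^2\le\lambda_k^{-1}(\dot z_k+\lambda_kz_k)^2$ gives
\[
z_k(t)^2+\lambda_k\int_0^tz_k^2\,ds\le z_k(0)^2+4S_k(z_k),\qquad0\le t\le T .
\]
The right-hand side is summable in $k$. So the series $\sum_kz_ke_k$ converges both in $C([0,T],L^2)$ and in $L^2([0,T],\Hz)$.

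ii) Let $\pi\in\C^{ac}$ have density $\Phi$. Put $z=\Gamma\pi$, $(g_k)=\Gamma g$ and $\bar\Phi=\Phi-\Phi_{ss}$. By (S2), $\bar\Phi\in L^2([0,T],\Hz)$. By \eqref{eq:ibp} and the equation for $\Phi_{ss}$,
\begin{equation}\label{eq:J}
\begin{split}
J_H(\pi|g)={}&\la\pi_T-\Phi_{ss},H_T\ra-\la g-\Phi_{ss},H_0\ra\\
&+\int_0^T\Big\{\la\bar\Phi_t,H_t\ra_{\gamma/2}-\la\bar\Phi_t,\partial_tH_t\ra-\|H_t\|^2_{\gamma/2}\Big\}\,dt .
\end{split}
\end{equation}
The analogue for a single mode is the functional of $h\in C^1([0,T])$ given by
\[
j_k(h)=z_k(T)h(T)-g_kh(0)+\int_0^T\big\{\lambda_kz_kh-z_k\dot h-\lambda_kh^2\big\}\,dt .
\]
We claim that
\begin{equation}\label{eq:j}
\sup_hj_k(h)=\begin{cases}S_k(z_k)&\text{if }z_k(0)=g_k,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
If the supremum is finite, then scaling $h$ shows that the linear part of $j_k$ is bounded by a multiple of $\|h\|_{L^2(0,T)}$. Taking $h$ with compact support in $(0,T)$ then shows that $z_k\in H^1(0,T)$. Thus both sides of \eqref{eq:j} are infinite unless $z_k\in H^1(0,T)$. In that case, integration by parts gives
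\[
j_k(h)=(z_k(0)-g_k)h(0)+\int_0^T\big\{(\dot z_k+\lambda_kz_k)h-\lambda_kh^2\big\}\,dt,
\]
and \eqref{eq:j} follows.

Suppose first that $I_{[0,T]}(\pi|g)<\infty$, so that $\pi\in\C^{ac}$. In \eqref{eq:J} take $H_t=\sum_{k\le K}h_k(t)G_k$ with $h_k\in C^1([0,T])$ and $G_k\in C_c^\infty$. Let $G_k\to e_k$ in $\Hz$, and hence uniformly. By \eqref{eq:eigen}, the limit of $J_H(\pi|g)$ is $\sum_{k\le K}j_k(h_k)$. Optimizing over each $h_k$ and letting $K\to\infty$, we get
\[
z(0)=\Gamma g\qquad\text{and}\qquad S(z)\le I_{[0,T]}(\pi|g).
\]
For almost every $t$, the measures $\pi_t$ and $\Phi^z_t$ lie in $L^2$ and have the same coordinates. They are therefore equal for almost every $t$, and for every $t$ by continuity. Hence $\pi\in\C_\infty$ and $\pi_0=g$.

Conversely, suppose that $\pi\in\C_\infty$, that $\pi_0=g$, and that $z=\Gamma\pi$ has $S(z)<\infty$. Since $\Gamma$ is injective on $\K_\infty$, we have $\pi=\Phi^z$. So $\pi\in\C^{ac}$ and $\pi_T\in L^2$. For $H\in C_c^{1,2}$ put $h_k(t)=\la H_t,e_k\ra$. Applying Parseval's identity, in $L^2$ or in $\Hz$, to each term of \eqref{eq:J} gives $J_H(\pi|g)=\sum_kj_k(h_k)\le S(z)$. Hence $I_{[0,T]}(\pi|g)\le S(z)$.
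\end{proof}

\subsection{A superexponential estimate}

\begin{lemma}\label{lem:bound}
If \eqref{eq:B} holds, then
\[
\lim_{a\to\infty}\limsup_{n\to\infty}\frac1n\log\PP_{\mu_n}\Big(\sup_{t\le T}\|\varphi_t\|_n>a\Big)=-\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mild} and \eqref{eq:conv}, $\|\varphi_t\|_n\le\|\varphi_0\|_n+C+\|\xi_t\|_n$. It is therefore enough to treat $\xi$, which solves $d\xi_t=-A_n\xi_t\,dt+\sqrt{2A_n}\,d\mathsf B_t$ with $\xi_0=0$. Its generator, applied to $\Theta(v)=\exp(N\|v\|_n^2/4)$, gives
\[
\Big(\frac12\operatorname{tr}A_n-\frac N4\la A_nv,v\ra_n\Big)\Theta(v)\le Cn^{1+\gamma}\Theta(v).
\]
Let $\tau$ be the first time at which $\|\xi_t\|_n=a$. By It\^o's formula and \eqref{eq:gauss},
\[
e^{a^2N/4}\,\PP(\tau\le T)\le\EE\,\Theta(\xi_{\tau\wedge T})\le1+Cn^{1+\gamma}\int_0^T\EE\,\Theta(\xi_t)\,dt\le1+CTn^{1+\gamma}2^{N/2}.
\]
So $\limsup_n\frac1n\log\PP(\tau\le T)\le\frac12\log2-a^2/4$.
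\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $X^n=\Gamma\pi^n$, that is, $X^n_k(t)=\la\varphi_t,e_k\ra_n-\la\Phi_{ss},e_k\ra$. Take the inner product of \eqref{eq:sde} with $e^n_k$ and use $A_ne^n_k=\lambda_ke_k$. This gives
\begin{equation}\label{eq:modes}
X^n_k(t)+\lambda_k\int_0^tX^n_k(s)\,ds=X_k^n(0)+M^n_k(t)+R^n_k(t),
\end{equation}
where
\begin{align*}
M_k^n(t)&=\big\la\sqrt{2A_n}\,\mathsf B_t,e^n_k\big\ra_n,\\
R_k^n(t)&=\la\varphi_t-\varphi_0,e_k-e^n_k\ra_n+\lambda_kt\big(\la\Phi^n_{ss},e_k\ra_n-\la\Phi_{ss},e_k\ra\big).
\end{align*}
We consider the three terms on the right-hand side of \eqref{eq:modes} in turn.

By (L2), $X^n(0)$ satisfies the LDP in $\RR^\NN$ with the good rate function $S_0(y)=\inf\{I_0(\varrho):\Gamma\varrho=y\}$. Recall that $I_0$ is infinite outside $L^2\subset\K_\infty$, and that $\Gamma$ is injective on $\K_\infty$. Hence $S_0(\Gamma\varrho)=I_0(\varrho)$ for all $\varrho\in\K_\infty$.

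For fixed $K$, the process $(M^n_k)_{k\le K}$ has the law of $n^{-1/2}\sigma_n\mathsf B'$. Here $\mathsf B'$ is a standard Brownian motion in $\RR^K$, and $\sigma_n$ is the nonnegative square root of the matrix with entries
\[
\frac{2n}N\la e_j^n,A_ne^n_k\ra_n=\frac{2n}N\lambda_k\la e^n_j,e_k\ra_n .
\]
By \eqref{eq:conv}, $\sigma_n\to\sigma=\operatorname{diag}(\sqrt{2\lambda_k})$. The Gaussian tail of $\sup_{t\le T}|\mathsf B'_t|$ then shows that $n^{-1/2}\sigma_n\mathsf B'$ and $n^{-1/2}\sigma\mathsf B'$ are exponentially equivalent. By (L1)--(L4), $M^n$ satisfies the LDP in $\X$. Its good rate function is $\sum_k\frac1{4\lambda_k}\int_0^T\dot w_k^2\,dt$ if all the $w_k$ are absolutely continuous and start at $0$, and $+\infty$ otherwise.

By \eqref{eq:conv}, for each $k$ there are numbers $\varepsilon_n\to0$ such that
\[
\sup_{t\le T}|R^n_k(t)|\le\varepsilon_n\Big(1+\sup_{t\le T}\|\varphi_t\|_n\Big).
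\]
Lemma \ref{lem:bound} therefore shows that $R^n$ is exponentially equivalent to $0$ in $\X$, for the metric $\sum_k2^{-k}(1\wedge\|z_k-z_k'\|_\infty)$.

The variables $X^n(0)$ and $M^n$ are independent. By (L5), (L2) and (L3), the right-hand side of \eqref{eq:modes} satisfies the LDP in $\X$ with the good rate function
\[
w\longmapsto S_0(w(0))+\sum_k\frac1{4\lambda_k}\int_0^T\dot w_k^2\,dt .
\]
The map $z\mapsto w$ given by $w_k(t)=z_k(t)+\lambda_k\int_0^tz_k\,ds$ is a homeomorphism of $\X$. Its inverse is $z_k(t)=w_k(t)-\lambda_k\int_0^te^{-\lambda_k(t-s)}w_k(s)\,ds$. Hence $X^n$ satisfies the LDP with the good rate function $S_0(z(0))+S(z)$.

By Lemma \ref{lem:bound}, we can now apply Lemma \ref{lem:transfer}. It gives the LDP for $\pi^n$, with a good rate function equal to $I_0(\pi_0)+S(\Gamma\pi)$ on $\C_\infty$ and to $+\infty$ elsewhere. By Proposition \ref{prop:rate}, this function is $I_0(\pi_0)+I_{[0,T]}(\pi|\pi_0)$. \qed

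\subsection{Proof of Corollary \ref{cor:main}}
We start with item ii). Condition \eqref{eq:C} says that $\pi^n_0$ satisfies the LDP in the weak topology, with $I_0$ equal to $0$ at $g$ and to $+\infty$ elsewhere. By Proposition \ref{prop:rate}, $I_{[0,T]}(\pi|g)=+\infty$ unless $\pi_0=g$. So Theorem \ref{thm:main} gives the LDP with rate $I_{[0,T]}(\cdot|g)$. Conversely, \eqref{eq:upper} applied to the closed set $\{\pi:|\la\pi_0-g,G\ra|\ge\delta\}$ gives \eqref{eq:C}.

For item i), the entropy inequality and \eqref{eq:gauss} give
\[
\frac N4\int\|\varphi\|_n^2\,d\mu_n\le H(\mu_n|\nu_n)+\frac N2\log2\le Cn .
\]
Hence there is $a\ge\|g\|_2$ with $\mu_n(\|\varphi\|_n>a)\le1/4$ for all $n$. Choose a dense sequence $(G_j)$ in $C([0,1])$, and put $d(\varrho,\varrho')=\sum_j2^{-j}(1\wedge|\la\varrho-\varrho',G_j\ra|)$. This metrizes $\M_a$. Since $d(\pi^n_0,g)\to0$ in probability, there are $\delta_n\to0$ such that
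\[
E_n=\big\{\varphi:\ \|\varphi\|_n\le a,\ d(\pi^n(\varphi),g)\le\delta_n\big\}\qquad\text{satisfies}\qquad\mu_n(E_n)\ge1/2 .
\]
The conditioned laws $\mu_n(\cdot|E_n)$ satisfy \eqref{eq:B} and \eqref{eq:C}, because the events in those conditions are eventually disjoint from $E_n$. By item ii), they satisfy \eqref{eq:lower}. So does $\mu_n$, since $\PP_{\mu_n}\ge\frac12\PP_{\mu_n(\cdot|E_n)}$.

For item iii), let $\mathcal F$ be closed and fix $a$. Choose configurations $\varphi^n$ with $\|\varphi^n\|_n\le a$ for which $\PP_{\delta_{\varphi^n}}(\pi^n\in\mathcal F)$ is at least half of its supremum over that ball. Then
\[
\PP_{\mu_n}(\pi^n\in\mathcal F)\le\mu_n(\|\varphi\|_n>a)+2\,\PP_{\delta_{\varphi^n}}(\pi^n\in\mathcal F).
\]
Every subsequence has a further subsequence along which $\pi^n(\varphi^n)$ converges in $\M_a$ to some $\rho$. We have $|\la\rho,G\ra|\le a\|G\|_2$ for continuous $G$, so $\rho\in L^2$. The proof of item ii) is valid along subsequences. Along this one it gives
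\[
\limsup\frac1n\log\PP_{\delta_{\varphi^n}}(\pi^n\in\mathcal F)\le-\inf_{\pi\in\mathcal F}I_{[0,T]}(\pi|\rho)\le-\inf_{\pi\in\mathcal F}I_{[0,T]}(\pi|\pi_0).
\]
The last bound does not depend on the subsequence, so it holds for the whole sequence. Now let $a\to\infty$ and use \eqref{eq:B}. \qed

\begin{remark}\label{rem:entropy}
Conditions \eqref{eq:E} and \eqref{eq:C} together do not imply \eqref{eq:upper}. Take $\Phi_\ell=\Phi_r=0$ and $g=0$. Let $\mu'_n$ be Gaussian with mean $N(\one_1-\one_2)$ and covariance $n^{-1}\mathrm{Id}$. With $E_n$ chosen as above for $\nu_n$, put
\[
\mu_n=(1-e^{-n})\,\nu_n(\cdot|E_n)+e^{-n}\mu_n' .
\]
Both components satisfy \eqref{eq:C}. Since $H(\mu_n'|\nu_n)=O(n^2)$, convexity of the entropy gives \eqref{eq:E}.

The matrix $n^{-\gamma}A_n$ is bounded on $\ell^\infty$, uniformly in $n$, and maps the constant $1$ to $\one_1+\one_N$. So under $\PP_{\mu'_n}$, at time $t=sn^{-\gamma}$, the Gaussian variable $\la\pi^n_t-\pi^n_0,1\ra$ has mean $-s+O(s^2)$, uniformly in $n\ge4$. Fix a small $s>0$. For every $\delta\in(0,T)$, the closed set
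\[
\mathcal F_\delta=\Big\{\pi:\ \sup_{t\le\delta}|\la\pi_t-\pi_0,1\ra|\ge s/2\Big\}
\]
then has probability at least $e^{-n}/2$ under $\PP_{\mu_n}$ for large $n$. But the sets $\mathcal F_\delta$ decrease to the empty set as $\delta\to0$, and $I_{[0,T]}(\cdot|0)$ is good. Hence $\inf_{\mathcal F_\delta}I_{[0,T]}(\cdot|0)\to\infty$, and \eqref{eq:upper} fails for small $\delta$.
\end{remark}

\section{Fractional Macroscopic Fluctuation Theory}\label{sec:mft}

\subsection{Static Large Deviations Principle}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Condition \eqref{eq:B} follows from \eqref{eq:gauss} and Markov's inequality. Put $(g_k)=\Gamma g$. The first $K$ coordinates of $\Gamma\pi^n$ form a Gaussian vector. Its mean tends to $(g_k)_{k\le K}$, and its covariance matrix is $N^{-1}\la e_j,e_k\ra_n=n^{-1}(\delta_{jk}+o(1))$. As in the treatment of $M^n$ above, it satisfies the LDP with good rate function $\frac12\sum_{k\le K}(y_k-g_k)^2$.

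By (L4) and Lemma \ref{lem:transfer} with $T=0$, the sequence $(\pi^n)$ satisfies the LDP in $\M$. Its rate function is $\frac12\sum_k\la\varrho-g,e_k\ra^2$ on $\K_\infty$ and $+\infty$ elsewhere. If $\varrho\in\K_\infty$ makes this sum finite, then $\varrho$ has the same coordinates as an element of $L^2$, and so equals it. By Parseval's identity the rate function is $W_g$. The case of $\mu^n_{ss}$ follows from \eqref{eq:conv}.
\end{proof}

\subsection{The Quasi-Potential}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
By Proposition \ref{prop:rate}, the paths of finite cost that start at $\Phi_{ss}$ are the $\Phi^z$ with $z(0)=0$ and $S(z)<\infty$, and their cost is $S(z)$. They end in $L^2$, so $V=W=+\infty$ outside $L^2$.

Let $\varrho\in L^2$ and $(y_k)=\Gamma\varrho$. If $z_k$ is absolutely continuous with $z_k(0)=0$ and $z_k(T)=y_k$, then $y_k=\int_0^Te^{-\lambda_k(T-t)}(\dot z_k+\lambda_kz_k)\,dt$. By the Cauchy-Schwarz inequality,
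\[
S_k(z_k)\ge\frac{y_k^2}{2(1-e^{-2\lambda_kT})},
\]
with equality for $z_k(t)=y_k\sinh(\lambda_kt)/\sinh(\lambda_kT)$. The least cost of reaching $\varrho$ in time $T$ is therefore the sum over $k$ of these right-hand sides. It lies between $W(\varrho)$ and $W(\varrho)/(1-e^{-2\lambda_1T})$, and we let $T\to\infty$.
\end{proof}

\begin{thebibliography}{KOV89}

\bibitem[BBP18]{BBP} S. Banerjee, A. Budhiraja and M. Perlmutter. Large deviations from the hydrodynamic limit for a system with nearest neighbor interactions. arXiv:1803.09344, 2018.

\bibitem[BH26]{BH} J. Barr\'e and H. Horii. Large deviations, gradient flows and fluctuating hydrodynamics for fractional diffusion. arXiv:2610.18182, 2026.

\bibitem[BCGS23]{BCGS} C. Bernardin, P. Cardoso, P. Gon\c{c}alves and S. Scotta. Hydrodynamic limit for a boundary driven super-diffusive symmetric exclusion. \emph{Stochastic Process. Appl.} 165, 2023.

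\bibitem[BC25]{BC25} C. Bernardin and R. Chetrite. Macroscopic fluctuation theory for Ginzburg-Landau dynamics with long range interactions. \emph{J. Stat. Phys.} 192, 2025. arXiv:2405.08212.

\bibitem[BGM26]{BGM} C. Bernardin, P. Gon\c{c}alves and J. P. Mangi. Fractional macroscopic fluctuation theory for a superdiffusive Ginzburg-Landau dynamics. arXiv:2603.25957, 2026.

\bibitem[BDG+15]{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim. Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.} 87:593--636, 2015.

\bibitem[DPZ92]{DPZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.

\bibitem[DPS21]{DPS} L. Dello Schiavo, L. Portinale and F. Sau. Scaling limits of random walks, harmonic profiles, and stationary non-equilibrium states in Lipschitz domains. arXiv:2112.14196.

\bibitem[DOP18]{DOP} A. De Masi, S. Olla and E. Presutti. A note on Fick's law with phase transitions. arXiv:1812.05799, 2018.

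\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, second edition. Springer, 1998.

\bibitem[DPV12]{DNPV} E. Di Nezza, G. Palatucci and E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} 136:521--573, 2012.

\bibitem[DV89]{DV89} M. D. Donsker and S. R. S. Varadhan. Large deviations from a hydrodynamic scaling limit. \emph{Comm. Pure Appl. Math.} 42:243--270, 1989.

\bibitem[Fat14]{Fa} M. Fathi. A gradient flow approach to large deviations for diffusion processes. arXiv:1405.3910, 2014.

\bibitem[GJ08]{GJ08} P. Gon\c{c}alves and M. Jara. Scaling limits for gradient systems in random environment. \emph{J. Stat. Phys.} 131:691--716, 2008.

\bibitem[GPV88]{GPV88} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118:31--59, 1988.

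\bibitem[Jar09]{J09} M. Jara. Hydrodynamic limit of the exclusion process in inhomogeneous media. arXiv:0908.4120, 2009.

\bibitem[KOV89]{KOV89} C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42:115--137, 1989.

\bibitem[LM72]{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Volume I. Springer, 1972.

\bibitem[LS87]{LS87} J. Lynch and J. Sethuraman. Large deviations for processes with independent increments. \emph{Ann. Probab.} 15:610--627, 1987.

\end{thebibliography}

\end{document}
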